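\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.65cm,bottom=2.65cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the existence of a second normalized solution]
{A short proof of the existence of a second normalized solution\\
for a Sobolev critical Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of prescribed mass $\|u\|_2^2=c$ to
\[
-\Delta u-\lambda u=\mu|u|^{q-2}u+|u|^{2^*-2}u\quad\text{in }\R^N,
\]
with $\mu>0$, $2<q<2+4/N$ and $2^*=2N/(N-2)$. Jeanjean and Le showed that, for $N\ge4$
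and $c$ below an explicit threshold, the ground state is accompanied by a second solution
of positive energy. We give a short proof, which covers the same masses and all $N\ge3$.
It rests on one observation. Taking the maximum of a function and of a concentrated
Sobolev extremal on a ball of radius $r$ saves Dirichlet energy of order $r^{N-2}$, while
the losses are of order $r^N$. This yields both the energy estimate and the compactness.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the Schr\"odinger equation
\[
i\partial_t\phi+\Delta\phi+\mu|\phi|^{q-2}\phi+|\phi|^{2^*-2}\phi=0
\quad\text{in }\R\times\R^N,
\]
where $N\ge3$, $\mu>0$, $2<q<2+\frac4N$ and $2^*=\frac{2N}{N-2}$. A function
$e^{-i\lambda t}u(x)$ solves it exactly when
\begin{equation}\label{eq}
-\Delta u-\lambda u=\mu|u|^{q-2}u+|u|^{2^*-2}u\quad\text{in }\R^N.
\end{equation}
We prescribe the mass $\|u\|_2^2=c$ and leave $\lambda\in\R$ free. Writing
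\[
A(u):=\|\nabla u\|_2^2,\qquad B(u):=\|u\|_q^q,\qquad C(u):=\|u\|_{2^*}^{2^*},
\]
we thus look for critical points of the energy
\[
F_\mu(u):=\frac12A(u)-\frac\mu qB(u)-\frac1{2^*}C(u)
\quad\text{on}\quad S(c):=\{u\in H^1(\R^N):\|u\|_2^2=c\}.
\]
A \emph{ground state} is one of least energy among these critical points.

The admissible masses are those of Jeanjean, Jendrej, Le and Visciglia \cite{JJLV}. Let
$\cS$ and $C_{N,q}$ be the constants in the Sobolev and Gagliardo--Nirenberg inequalities
\eqref{SGN}, put $\beta:=N(q-2)/2\in(0,2)$, and let
\[
f(c,\rho):=\frac12-\frac\mu qC_{N,q}^q\,c^{\frac{q-\beta}2}\rho^{\frac\beta2-1}
-\frac1{2^*}\cS^{-\frac{2^*}2}\rho^{\frac{2^*}2-1}.
\]
The threshold $c_0=c_0(\mu)>0$ is defined by $\max_{\rho>0}f(c_0,\rho)=0$, and $\rho_0$ is
the point where this maximum is reached, see \cite[Lemma 2.1]{JJLV}. Since $f$ is
decreasing in $c$,
\begin{equation}\label{H}
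f(c,\rho_0)>0\quad\text{for all }c\in(0,c_0),
\end{equation}
and we need nothing else about $c_0$ and $\rho_0$. Set
\[
V(c):=\{u\in S(c):A(u)<\rho_0\},\qquad m(c):=\inf_{V(c)}F_\mu .
\]
It is shown in \cite{JJLV} that, for $c\in(0,c_0)$, the level $m(c)$ is negative and is
reached by a ground state. Soave \cite{So}, who initiated the study of this problem, asked
whether there is a second solution. The answer is the following theorem.

\begin{theorem}\label{main}
Let $N\ge3$, $2<q<2+\frac4N$, $\mu>0$ and $c\in(0,c_0)$. Then \eqref{eq} has, for some
$\lambda<0$, a positive, radial, non-increasing solution $v_c\in S(c)$ such that
\[
0<F_\mu(v_c)<m(c)+\frac{\cS^{N/2}}N .
\]
This solution is not a ground state.
\end{theorem}

For $N\ge4$ the result is due to Jeanjean and Le \cite[Theorem 1.6]{JL}. They construct a
radial Palais--Smale sequence by Ghoussoub's minimax principle \cite{Gh}, compare radial and
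non-radial mountain pass levels, and estimate the latter along a path made of a truncated
Sobolev extremal and a distant ground state of smaller mass. Wei and Wu \cite{WW} settled
the case $N=3$. They work on the Pohozaev set and, in the spirit of Tarantello \cite{Ta},
add the truncated extremal on top of the ground state. Chen and Tang \cite{CT} treated all
$N\ge3$ and $c\in(0,c_0)$ at once, with a deformation lemma on $S(c)$ and other test
functions. Liu and Wu \cite{LW} obtained two solutions in a larger range of parameters,
which we do not consider, by subcritical approximation. In \cite{JL,WW,CT} the proof has
two separate parts: an estimate of the energy along a path issued from a ground state, and
a compactness analysis below the level $m(c)+\cS^{N/2}/N$.

Our contribution is a proof in which both parts follow from one elementary statement. It
concerns an arbitrary function and does not involve the equation.

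\begin{proposition}\label{glue}
Let $c>0$, $u\in S(c)$ and $b>0$. There is $w\in S(c)$ with
\[
A(w)<A(u)+\cS\,b^{2/2^*},\qquad B(w)\ge B(u),\qquad C(w)\ge C(u)+b .
\]
\end{proposition}

A concentrating sequence pays at least $\cS b^{2/2^*}$ in Dirichlet energy to raise $C$ by
$b$. Proposition \ref{glue} says that a function of $S(c)$ does the same for less. This
leads at once to the following substitute for compactness.

\begin{proposition}\label{closed}
Let $c>0$ and let $(u_n)\subset S(c)$ satisfy
$(A(u_n),B(u_n),C(u_n))\to(A_0,B_0,C_0)\in\R^3$ with $B_0>0$. There is $w\in S(c)$ with
\[
A(w)\le A_0,\qquad B(w)\ge B_0,\qquad C(w)\ge C_0 .
\]
\end{proposition}

We then find $v_c$ as a minimizer for
\begin{equation}\label{defM}
M(c):=\inf_{u\in S(c)}J(u),\qquad J(u):=\sup_{s>0}F_\mu(u_s),\qquad
u_s(x):=s^{N/2}u(sx).
\end{equation}
No minimax principle, Palais--Smale sequence or path is needed. We never estimate the
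$L^2$ or $L^q$ norm of a Sobolev extremal, so no dimension plays a special role. Nor do we
use the regularity or decay of the ground state, or the dependence of $m(c)$ on $c$.

\begin{remark}
Several ingredients are borrowed. The dilations $u_s$ were brought to this subject by
Jeanjean \cite{Je}, and Lemmas \ref{geom} and \ref{fibre} are versions of facts found in
\cite{So,JJLV,JL}. Minimizing \eqref{defM} amounts to minimizing on a part of the Pohozaev
set, as is done in \cite{BS,WW,LW} and, for Sobolev subcritical nonlinearities, in
\cite{BDS}. The rescaling of Lemma \ref{mass} is used in \cite{JL}. Excluding
concentration by a strict inequality goes back to Brezis and Nirenberg \cite{BN} and Lions
\cite{Li}. Matching a Sobolev extremal with another function across a small sphere is
familiar from Schoen's work \cite{Sc}, and the gain we obtain has the order of the
interaction term in \cite{Ta,WW}. What we have not found elsewhere is Proposition
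\ref{glue}, its proof by a pointwise maximum, and its use in Proposition \ref{closed}.
\end{remark}

Section \ref{s2} collects classical facts and three short lemmas. Propositions \ref{glue}
and \ref{closed} are proved in Sections \ref{s3} and \ref{s4}, and Theorem \ref{main} in
Section \ref{s5}.

\medskip
\noindent{\bf Notation.} $\|\cdot\|_p$ is the norm of $L^p(\R^N)$, and $D_r$ is the open
ball of radius $r$ centered at $0$. Functions may be real or complex valued, and
$H^1(\R^N)$ is regarded as a real Hilbert space.

\section{Preliminary results}\label{s2}

The only outside results we use are the following classical ones.
\begin{itemize}
\item For $u\in H^1(\R^N)$,
\begin{equation}\label{SGN}
\cS\,C(u)^{2/2^*}\le A(u),\qquad
B(u)\le C_{N,q}^q\,\|u\|_2^{q-\beta}A(u)^{\beta/2},
\end{equation}
see \cite{Ni}. The best constant $\cS$ is reached by the multiples of
$(1+|x|^2)^{-(N-2)/2}$, see \cite{Au,Tal}.
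\item The Schwarz rearrangement of $|u|$ is nonnegative, radial and non-increasing. It has
the same $L^p$ norms as $u$, and its Dirichlet energy is at most $A(u)$, see \cite{LL}.
\item The radial functions of $H^1(\R^N)$ embed compactly into $L^q(\R^N)$, see \cite{St}.
\item If $(u_n)$ is bounded in $L^{2^*}(\R^N)$ and $u_n\to u$ a.e., then
$C(u_n)=C(u)+C(u_n-u)+o(1)$, see \cite{BL}.
\end{itemize}

For a triple $T=(A,B,C)\in[0,\infty)^3$ and $s>0$, put
\[
\psi_T(s):=\frac A2s^2-\frac\mu qBs^\beta-\frac C{2^*}s^{2^*}.
\]
We write $T(u):=(A(u),B(u),C(u))$ and $\psi_u:=\psi_{T(u)}$. For $u\in S(c)$ we have
$u_s\in S(c)$, $A(u_s)=s^2A(u)$ and $F_\mu(u_s)=\psi_u(s)$. We also set
\[
g(\rho):=\frac\rho2-\frac1{2^*}\Big(\frac\rho\cS\Big)^{2^*/2},
\qquad\text{so that}\qquad
\max_{\rho\ge0}g(\rho)=g(\cS^{N/2})=\frac{\cS^{N/2}}N .
\]
The Sobolev inequality gives
\begin{equation}\label{lower}
F_\mu(u)\ge g(A(u))-\frac\mu qB(u).
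\end{equation}

\begin{lemma}\label{geom}
Let $c\in(0,c_0)$. Then $g\ge0$ on $[0,\rho_0]$, $F_\mu>0$ on
$\{u\in S(c):A(u)=\rho_0\}$, and
\[
-\frac{\cS^{N/2}}N<m(c)<0<M(c).
\]
\end{lemma}

\begin{proof}
Let $\kappa:=\frac\mu qC_{N,q}^qc^{(q-\beta)/2}\rho_0^{\beta/2}$. Inequality \eqref{H}
reads $g(\rho_0)>\kappa$. Hence $\kappa<\cS^{N/2}/N$, and $g\ge0$ on $[0,\rho_0]$ because
$g(\rho)/\rho$ is decreasing. By \eqref{SGN} and \eqref{lower},
$F_\mu(u)\ge g(A(u))-\kappa$ whenever $u\in S(c)$ and $A(u)\le\rho_0$. So
$m(c)\ge-\kappa$, and $F_\mu(u)\ge g(\rho_0)-\kappa>0$ if $A(u)=\rho_0$. Every $u\in S(c)$
has a dilate with $A(u_s)=\rho_0$, whence $M(c)\ge g(\rho_0)-\kappa$. Finally, for small
$s$ we have $u_s\in V(c)$ and $\psi_u(s)<0$, since $\beta<2$. Thus $m(c)<0$.
\end{proof}

\begin{lemma}\label{fibre}
Let $T\in(0,\infty)^3$ and suppose that $\psi_T$ takes a positive value. Then $\psi_T$ has
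exactly one critical point at which it is positive. This point is its global maximum
point, and $\psi_T''<0$ there.
\end{lemma}

\begin{proof}
The function
$\theta(s):=s^{1-\beta}\psi_T'(s)=As^{2-\beta}-Cs^{2^*-\beta}-\frac{\mu\beta}qB$
is negative near $0$ and near $\infty$. Its derivative has a single zero, where it changes
from positive to negative. As $\psi_T(0^+)=0$, the assumption forces $\theta$ to be
positive somewhere. So $\theta$ has exactly two zeros $s_1<s_2$, and $\theta'(s_2)<0$.
The function $\psi_T$ decreases on $(0,s_1)$, increases on $(s_1,s_2)$ and decreases on
$(s_2,\infty)$. Therefore $\psi_T(s_1)<0$, and $s_2$ has the stated properties.
\end{proof}

In particular, for $c\in(0,c_0)$ and $u\in S(c)$, the supremum defining $J(u)$ is attained.

\begin{lemma}\label{mass}
Let $c>0$ and $z\in H^1(\R^N)\setminus\{0\}$. There is $\tilde z\in S(c)$ with
\[
A(\tilde z)=A(z),\qquad C(\tilde z)=C(z),\qquad
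B(\tilde z)\ge\min\Big\{1,\frac c{\|z\|_2^2}\Big\}B(z).
\]
\end{lemma}

\begin{proof}
Take $\tilde z(x):=\tau^{(N-2)/2}z(\tau x)$ with $\tau:=\|z\|_2/\sqrt c$. Then
$\tilde z\in S(c)$, the values of $A$ and $C$ are unchanged, and
$B(\tilde z)=\tau^{-(q-\beta)}B(z)$. It remains to note that
$q-\beta=N-\frac{(N-2)q}2\in(0,2)$.
\end{proof}

\section{The proof of Proposition \ref{glue}}\label{s3}

\noindent{\bf Step 1:} \emph{Choice of the place.}
By rearrangement we may assume that $u$ is nonnegative, radial and non-increasing. Define
$h>0$ by
\[
B(u)=h^{q-2}c .
\]
If $u<h$ a.e., we would have $B(u)<h^{q-2}c$. Hence $u\ge h$ on some ball centered at the
origin. Moreover $u$ is bounded outside any neighborhood of the origin. After translating
$u$, we thus have $R>0$ and $H<\infty$ such that
\[
h\le u\le H\quad\text{on }D_R .
\]

\noindent{\bf Step 2:} \emph{Gluing.}
Let $U(y):=a(1+|y|^2)^{-(N-2)/2}$, with $a>0$ chosen so that $C(U)=b$. Then
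$A(U)=\cS b^{2/2^*}$. Define $\delta>0$ by $a\delta^{(N-2)/2}=h$. For small $r\in(0,R)$ put
$\eps:=\delta r^2$ and
\[
U_\eps(x):=\eps^{-\frac{N-2}2}U\Big(\frac x\eps\Big)
=a\Big(\frac\eps{\eps^2+|x|^2}\Big)^{\frac{N-2}2},
\qquad
z:=\begin{cases}\max\{u,U_\eps\}&\text{in }D_r,\\ u&\text{outside }D_r.\end{cases}
\]
By the choice of $\delta$, we have $U_\eps<h\le u$ near $\partial D_r$. Hence
$z\in H^1(\R^N)$, and a.e.\ in $D_r$ the gradient $\nabla z$ equals either $\nabla u$ or
$\nabla U_\eps$.

In the variable $y=x/\eps$, the complement of $D_r$ is $\{|y|\ge1/(\delta r)\}$. As
$|y|\to\infty$, $|\nabla U|^2$ is comparable to $|y|^{2-2N}$ and $U^{2^*}$ to $|y|^{-2N}$.
So there are $K_1,K_2>0$, independent of $r$, such that for small $r$
\begin{align}
A(z)&\le A(u)+A(U)-\int_{|y|\ge1/(\delta r)}|\nabla U|^2\,dy
\;\le\;A(u)+\cS b^{2/2^*}-K_1r^{N-2},\label{zA}\\
C(z)&\ge C(u)-H^{2^*}|D_r|+C(U)-\int_{|y|\ge1/(\delta r)}U^{2^*}dy
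\;\ge\;C(u)+b-K_2r^N.\label{zC}
\end{align}
Furthermore $z\ge u\ge h$ in $D_r$, so there
\[
z^q-u^q\ge u^{q-2}(z^2-u^2)\ge h^{q-2}(z^2-u^2).
\]
Integrating over $D_r$ and using $B(u)=h^{q-2}\|u\|_2^2$, we get
\begin{equation}\label{zB}
B(z)\ge h^{q-2}\|z\|_2^2 .
\end{equation}

\noindent{\bf Step 3:} \emph{Normalization.}
Define $t>1$ by $t^{2^*}\big(C(u)+b-K_2r^N\big)=C(u)+b$. Then $C(tz)\ge C(u)+b$ by
\eqref{zC}. Since $t^2=1+O(r^N)$, \eqref{zA} gives
\[
A(tz)\le A(u)+\cS b^{2/2^*}-K_1r^{N-2}+O(r^N)<A(u)+\cS b^{2/2^*}
\]
once $r$ is small enough. Fix such an $r$. We have $\|tz\|_2^2\ge c$ because $tz\ge u$,
and $B(tz)\ge h^{q-2}\|tz\|_2^2$ by \eqref{zB} and $t^q\ge t^2$. Lemma \ref{mass} applied
to $tz$ provides $w\in S(c)$ with $A(w)=A(tz)$, $C(w)=C(tz)$ and
$B(w)\ge h^{q-2}c=B(u)$. \qed

\section{The proof of Proposition \ref{closed}}\label{s4}

Replace each $u_n$ by the rearrangement of $|u_n|$. This keeps $B(u_n)$ and $C(u_n)$, and
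now $\limsup A(u_n)\le A_0$. Along a subsequence, $u_n\to u$ weakly in $H^1(\R^N)$,
strongly in $L^q(\R^N)$ and a.e. Thus $B(u)=B_0>0$ and $0<\|u\|_2^2\le c$. By the
Brezis--Lieb lemma, $C(u_n-u)\to b:=C_0-C(u)\ge0$. By weak convergence and the Sobolev
inequality,
\[
A(u_n)=A(u)+A(u_n-u)+o(1)\ge A(u)+\cS b^{2/2^*}+o(1).
\]
So the function $\tilde u\in S(c)$ given by Lemma \ref{mass} satisfies
\[
A(\tilde u)+\cS b^{2/2^*}\le A_0,\qquad B(\tilde u)\ge B_0,\qquad C(\tilde u)+b=C_0 .
\]
If $b=0$, take $w=\tilde u$. If $b>0$, apply Proposition \ref{glue} to $\tilde u$ and $b$.
\qed

\section{Proof of the main theorem and additional properties}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
The first step is known from \cite{JJLV}. We include it since it is now immediate.

\medskip
\noindent{\bf Step 1:} \emph{$m(c)$ is attained.}
Let $(u_n)\subset V(c)$ be minimizing. By \eqref{SGN} we may assume that
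$T(u_n)\to(A_0,B_0,C_0)$, with $A_0\le\rho_0$. If $B_0=0$, then \eqref{lower} gives
$m(c)\ge g(A_0)\ge0$, against Lemma \ref{geom}. So Proposition \ref{closed} yields
$u_c\in S(c)$ with $A(u_c)\le\rho_0$ and $F_\mu(u_c)\le m(c)<0$. By Lemma \ref{geom},
$A(u_c)\neq\rho_0$. Hence $u_c$ minimizes $F_\mu$ on the open subset $V(c)$ of $S(c)$. It
is therefore a solution of negative energy, and $\psi_{u_c}'(1)=0$.

\medskip
\noindent{\bf Step 2:} \emph{$M(c)<m(c)+\cS^{N/2}/N$.}
Let $T:=T(u_c)+(\cS^{N/2},0,\cS^{N/2})$, so that
\[
\psi_T(s)=\psi_{u_c}(s)+\cS^{N/2}\Big(\frac{s^2}2-\frac{s^{2^*}}{2^*}\Big).
\]
Then $\psi_T'(1)=0$, and $\psi_T(1)=m(c)+\cS^{N/2}/N$ is positive by Lemma \ref{geom}. By
Lemma \ref{fibre}, $\psi_T(1)$ is the maximum of $\psi_T$. Now apply Proposition
\ref{glue} to $u_c$ with $b=\cS^{N/2}$, for which $\cS b^{2/2^*}=\cS^{N/2}$. It gives
$w\in S(c)$ with $\psi_w(s)<\psi_T(s)$ for all $s>0$. Since $\psi_w$ attains its supremum,
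\[
M(c)\le\max\psi_w<\psi_T(1)=m(c)+\frac{\cS^{N/2}}N .
\]

\noindent{\bf Step 3:} \emph{$M(c)$ is attained.}
Let $(u_n)\subset S(c)$ satisfy $J(u_n)\to M(c)$. As $J(u_s)=J(u)$, we may assume that
$A(u_n)=1$, and then, by \eqref{SGN}, that $T(u_n)\to T_0=(1,B_0,C_0)$ with
$C_0\le\cS^{-2^*/2}$. For each $s>0$,
\[
\psi_{T_0}(s)=\lim_{n\to\infty}\psi_{u_n}(s)\le M(c).
\]
If $B_0=0$, then $\psi_{T_0}(s)\ge g(s^2)$ and so $M(c)\ge\cS^{N/2}/N$. This contradicts
Step 2, because $m(c)<0$. Hence Proposition \ref{closed} yields $w\in S(c)$ with
$\psi_w\le\psi_{T_0}\le M(c)$, that is, $J(w)=M(c)$. Rearrangement does not increase $J$,
so we may take $w$ nonnegative, radial and non-increasing. Let $v_c:=w_s$, where $s$ is the
maximum point of $\psi_w$. Then $\psi_{v_c}$ is maximal at $1$, and
$F_\mu(v_c)=J(v_c)=M(c)$.

\medskip
\noindent{\bf Step 4:} \emph{$v_c$ is a solution.}
By Lemma \ref{fibre}, $\psi_{v_c}'(1)=0$ and $\psi_{v_c}''(1)<0$. The implicit function
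theorem gives a smooth function $\sigma(T)$, defined for $T$ near $T(v_c)$, with
$\sigma(T(v_c))=1$ and $\psi_T'(\sigma(T))=0$. By continuity $\psi_T(\sigma(T))>0$ for $T$
close to $T(v_c)$, so $\sigma(T)$ is the maximum point of $\psi_T$ by Lemma \ref{fibre}.
The map $u\mapsto T(u)$ is of class $C^1$ on $H^1(\R^N)$. Therefore
\[
J(u)=\psi_{T(u)}\big(\sigma(T(u))\big)
\]
is of class $C^1$ near $v_c$. In the chain rule at $v_c$, the derivative of $\sigma$ is
multiplied by $\psi_{v_c}'(1)=0$, and so $J'(v_c)=F_\mu'(v_c)$. Since $v_c$ minimizes $J$ on
$S(c)$, the Lagrange multiplier rule shows that it solves \eqref{eq} for some
$\lambda\in\R$.

Testing \eqref{eq} with $v_c$ and subtracting $\psi_{v_c}'(1)=0$, we find
$\lambda c=-\mu(1-\beta/q)B(v_c)<0$. Then $v_c>0$ by the strong maximum principle. The
bounds on $F_\mu(v_c)=M(c)$ are those of Lemma \ref{geom} and Step 2. Finally
$F_\mu(v_c)>0>F_\mu(u_c)$, so $v_c$ is not a ground state.
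\end{proof}

\begin{remark}
Let $\Lambda^+(c):=\{u\in S(c):\psi_u'(1)=0,\ F_\mu(u)>0\}$. By Lemma \ref{fibre},
$F_\mu=J$ on $\Lambda^+(c)$, and every $u\in S(c)$ has a dilate in $\Lambda^+(c)$. Hence
$F_\mu(v_c)=\inf_{\Lambda^+(c)}F_\mu$. This is the level of the solution found in
\cite{JL}, and it is the characterization used there to prove instability by blow-up.
\end{remark}

\begin{remark}
The range of parameters in \cite{LW} is determined by
\[
\inf_{u\in S(c)}\;A(u)^{\frac{2^*-\beta}{2^*-2}}\,B(u)^{-1}\,
C(u)^{-\frac{2-\beta}{2^*-2}},
\]
which is stated there to be attained for $N\ge7$. It is attained for all $N\ge3$. Indeed,
the quotient is invariant under $u\mapsto u_s$, so there is a minimizing sequence with
$A(u_n)=1$. By \eqref{SGN}, $B(u_n)$ and $C(u_n)$ are bounded. As the quotient is bounded,
they also stay away from $0$. Proposition \ref{closed}, applied to a subsequence, gives a
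minimizer.
\end{remark}

\end{document}
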